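# A short proof of the Kac–Wakimoto classification of integrable highest weight modules over affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Kac–Wakimoto classification of principal and subprincipal integrable simple highest weight modules over non-twisted affine Lie superalgebras. With one exception, integrability says that the level is an integer bounding the eigenvalues of a single coroot on the top component. The largest eigenvalue is easy to compute. For example, the four families of supplementary conditions in orthosymplectic type become one inequality on the first two columns of a partition.

## 1. Introduction

**Previous results.** The classification is due to Kac and Wakimoto [KW, Theorems 2.1, 6.1, 6.2]. Their proof uses Serganova's odd reflections, Weyl vectors and a Zariski density argument. In orthosymplectic type it follows a chain of reflections through the affine node. This gives three coupled recurrences, whose possible patterns of zeros are then analysed. The details are written for type $A$ and for part of type $B(1,n)$. The other cases are stated to be similar.

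Serganova [S] and Hoyt [H] developed the general reduction of integrability to odd reflections. This gives a test for each weight, which must still be solved to obtain the list. Gorelik and Serganova give a short derivation for $\mathfrak{sl}(1|n)$ in [GS1]. In [GS2] they treat vacuum modules using bases whose affine simple root is even, and I borrow that choice of base. Weights orthogonal to a maximal isotropic set of simple roots are treated in [KW2].

The classification contains Kac's finite-dimensionality criterion [K1, Theorem 8]. For odd reflection proofs of that criterion, see [SW, CW] in orthosymplectic type and [CSW, J] in exceptional type. Removing a column of a partition by odd reflections is a standard device from [SW, CW]. I know of no proof of the whole Kac–Wakimoto list other than the original one.

**What is new.** The contribution is a simpler proof, written out in all types, together with a compact form of the answer.

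1. We derive the list from a criterion on the top component (Theorem 1), the analogue of the Frenkel–Zhu condition for Lie algebras [FZ]. Except for $B(1,n)$, no reflection through the affine node is needed.
2. Outside type I, every calculation uses a single expression, (2) below. Its vanishing is mostly decided by signs. This replaces the coupled recurrences and their case analysis. Each exceptional algebra needs only two reflections for each affine condition.
3. The finite-dimensionality conditions for $B$, $D$, $F(4)$ and $G(3)$ are obtained together, as one orthogonality condition (F).

Necessity and sufficiency come from the same computation. We use no Weyl vector, density argument, presentation by generators, or previous classification of supermodules. We assume only the root data [K1], the PBW theorem, and textbook facts about ordinary Lie algebras. The odd reflection rule is reproved in §3. Section 6 matches our statement with the printed one.

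## 2. Statement

### Root data

Let $\hat{\mathfrak g}=\mathfrak g[t,t^{-1}]\oplus\mathbb CK\oplus\mathbb Cd$, with null root $\delta$. As in [KW], $\mathfrak g$ is one of the following algebras. Each comes with a *standard list* of vectors and a subalgebra $\mathfrak g'$. The $\epsilon_i$ are orthonormal. The $\eta_j$ are orthogonal to each other, to the $\epsilon_i$ and to the weights of $\mathfrak g'$. The roots of $\mathfrak{sp}(2n)$ are $\pm\eta_i\pm\eta_j$ ($i\ne j$) and $\pm2\eta_j$.

**Type I.** Here $(\eta_j,\eta_j)=-1$.

- For $\mathfrak{gl}(m|n)$ and $\mathfrak{sl}(m|n)$, the list is $\epsilon_1,\dots,\epsilon_m,\eta_1,\dots,\eta_n$. The roots are the differences of distinct members, and $\mathfrak g'=\mathfrak{sl}(m)$.
- For $\mathfrak{osp}(2|2n)$, the list is $\epsilon_1,\eta_1,\dots,\eta_n$. The roots are those of $\mathfrak{sp}(2n)$ and $\pm\epsilon_1\pm\eta_j$. We put $\mathfrak g'=0$.

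The simple roots $\alpha_1,\alpha_2,\dots$ are the consecutive differences, followed by $2\eta_n$ for $\mathfrak{osp}(2|2n)$.

**Type II.** Here $\mathfrak g_{\bar0}=\mathfrak g'\oplus\mathfrak{sp}(2n)$, with $n=1$ in the exceptional cases. The list is
$$\eta_1,\dots,\eta_n,\ \omega_1,\dots,\omega_p,$$
where the $\omega_i$ are weights of $\mathfrak g'$ and $(\omega_i,\omega_i)=-(\eta_j,\eta_j)=:q$. The odd roots are $\pm\eta_j\pm\omega_i$, together with $\pm\eta_j$ for $B(m,n)$ and $G(3)$. The simple roots are $\alpha_j=\eta_j-\eta_{j+1}$ for $j<n$, then $\alpha_n=\eta_n-\omega_1$, then those of $\mathfrak g'$.

- $B(m,n)$ with $m\ge1$, and $D(m,n)$ with $m\ge2$. Here $\mathfrak g'=\mathfrak{so}(2m+1)$ or $\mathfrak{so}(2m)$, with the usual simple roots. We have $p=m$, $\omega_i=\epsilon_i$ and $q=1$.
- $F(4)$. Here $\mathfrak g'=\mathfrak{so}(7)$, with $\alpha_2=\epsilon_3$, $\alpha_3=\epsilon_2-\epsilon_3$, $\alpha_4=\epsilon_1-\epsilon_2$. The $\omega_i$ are $\frac12(1,1,1)$, $\frac12(1,1,-1)$, $\frac12(1,-1,1)$, $\frac12(1,-1,-1)$, and $q=\frac34$.
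- $G(3)$. Here $\mathfrak g'=G_2$, with $\alpha_2$ short and $\alpha_3$ long. The $\omega_i$ are $2\alpha_2+\alpha_3$, $\alpha_2+\alpha_3$, $\alpha_2$, and $q=\frac23$.
- $D(2,1;a)$ with $a\neq0,-1$. Here $\mathfrak g'=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, with $(\alpha_2,\alpha_2)=2$ and $(\alpha_3,\alpha_3)=2a$. The $\omega_i$ are $\frac12(\alpha_2+\alpha_3)$, $\frac12(\alpha_2-\alpha_3)$, and $q=\frac{1+a}2$.

In type II the highest root of $\mathfrak g'$ is $\omega_1+\omega_2$, with two qualifications. For $B(1,n)$ it is $\epsilon_1$. For $D(2,n)$ and $D(2,1;a)$ there are two simple ideals, with highest roots $\omega_1\pm\omega_2$.

In all types, $\alpha_0$ is $\delta$ minus the highest root of $\mathfrak g$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, or $\alpha^\vee=\alpha$ if $\alpha$ is isotropic.

### Modules

Let $L=L(\Lambda)$ be the simple $\hat{\mathfrak g}$-module with highest vector $v$, level $k$ and labels $k_i=\langle\Lambda,\alpha_i^\vee\rangle$. Its *top* is $V=U(\mathfrak g)v$. We write $\mathbb Z_+=\{0,1,2,\dots\}$.

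Let $\mathfrak s$ be a simple ideal of $\mathfrak g_{\bar0}$, with highest root $\theta$. Call $L$ *$\mathfrak s$-integrable* if it is locally finite over $\mathfrak g$ and all real root vectors of $\hat{\mathfrak s}$ act locally nilpotently. As in [KW]:

- $L$ is *principal integrable* if it is locally finite over $\mathfrak g$ and $\mathfrak s$-integrable for every simple ideal $\mathfrak s$ of $\mathfrak g'$.
- For $\mathfrak g$ not of type $A$, $L$ is *subprincipal integrable* if it is $\mathfrak{sp}(2n)$-integrable.

Put $k_\theta=\langle\Lambda,(\delta-\theta)^\vee\rangle$. For ideals of $\mathfrak g'$ these numbers are the *partial levels*. They are written $k'$, or $k'_\pm$ when there are two.

In type II write $\Lambda|_{\mathfrak h}=\sum_j\lambda_j\eta_j+\mu$, with $\mu$ a weight of $\mathfrak g'$. Put $N=\lambda_n$; this is the number $k''$ of [KW]. If $\Lambda$ is dominant integral for $\mathfrak g_{\bar0}$, then $\lambda$ is a partition. Its column lengths are $c_i=\#\{j:\lambda_j\ge i\}$.

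**Theorem 1.** *Suppose $\mathfrak s$ is not the ideal $\mathfrak g'=\mathfrak{so}(3)$ for $B(1,n)$. Put $\ell=2k/(\theta,\theta)$, and let $e_\theta$ span $\mathfrak g_\theta$. Then $L$ is $\mathfrak s$-integrable if and only if*
$$\dim V<\infty,\qquad \ell\in\mathbb Z_+,\qquad e_\theta^{\ell+1}V=0.$$

**Theorem 2 (the Kac–Wakimoto classification).**

**(a)** *$L$ is locally finite over $\mathfrak g$ if and only if $\dim V<\infty$. This holds if and only if $\Lambda$ is dominant integral for $\mathfrak g_{\bar0}$ and, in type II when $N<p$,*
$$(\mu+\omega_1+\dots+\omega_N,\ \omega_i)=0\qquad\text{for }N<i\le p.\tag{F}$$
*For $D(2,1;a)$ with $N=1$, replace* (F) *by $k_2+1=\pm a(k_3+1)$.*

**(b)** *$L$ is principal integrable if and only if $\dim V<\infty$, all partial levels lie in $\mathbb Z_+$, and the applicable condition below holds.*

- *$\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ge2$: either $k'\ge n$, or for some integer $0\le s\le k'$,*
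$$k_m=k_{m+1}+\dots+k_{m+s}+s,\qquad k_{m+s+1}=\dots=k_{m+s+n-k'-1}=0.$$
- *$B(m,n)$, $D(m,n)$ with $m\ge2$: each partial level is at least $c_1+c_2$.*
- *$B(1,n)$: $k'/2\ge c_1+c_2$ if $k'$ is even, and $k'/2\ge c_1+n$ if $k'$ is odd.*
- *$F(4)$, $G(3)$: $k'\ge2$, or $V$ is trivial.*
- *$D(2,1;a)$: both $k'_\pm\ge2$, or $V$ is trivial, or $k'_+=k'_-=N=1$.*

**(c)** *In type II, $L$ is subprincipal integrable if and only if $\dim V<\infty$ and $k_0\in\mathbb Z_+$. For $\mathfrak{osp}(2|2n)$ the conditions are: $\dim V<\infty$, the number $k_{2\eta_1}=-\frac12(k_0+k_1)$ lies in $\mathbb Z_+$, and $k_0=k_1=0$ if this number is $0$.*

## 3. A rank one lemma

A *positive system* is a set $P=\{\gamma:\varphi(\gamma)>0\}$ of roots of $\hat{\mathfrak g}$, where $\varphi$ is a real additive function on the root lattice that vanishes on no root. A root of $P$ is *simple* if it is not a sum of two roots of $P$. A *$P$-highest vector* is a nonzero weight vector of $L$ killed by all root spaces of $P$.

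By PBW and the simplicity of $L$, a $P$-highest vector generates $L$ under the root spaces of $-P$. It is therefore unique up to a scalar.

For $\mathfrak{sl}(m|n)$ we adjoin all diagonal matrices to the Cartan subalgebra and extend $\Lambda$ arbitrarily. Then real root spaces are one-dimensional even when $m=n$. This does not change $L$. Indeed, any nonzero $\hat{\mathfrak g}$-submodule of the new simple module contains a nonzero vector killed by the positive root spaces, and such a vector is a multiple of $v$.

The next lemma is standard; part (i) is Serganova's odd reflection.

**Lemma 3.** *Let $w$ be a $P$-highest vector of weight $\nu$, and let $\gamma$ be a real root that is simple in $P$.*

(i) *Suppose $\gamma$ is isotropic and $P'=(P\setminus\{\gamma\})\cup\{-\gamma\}$ is a positive system. Then $L$ has a $P'$-highest vector. Its weight is $\nu$ if $(\nu,\gamma)=0$, and $\nu-\gamma$ otherwise.*

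(ii) *Suppose $\gamma$ is not isotropic, and let $\alpha$ be the even root among $\gamma,2\gamma$. Then $\hat{\mathfrak g}_{-\alpha}$ is locally nilpotent on $L$ if and only if $r=\langle\nu,\alpha^\vee\rangle\in\mathbb Z_+$.*

*Proof.* Let $x,y$ span $\hat{\mathfrak g}_\gamma,\hat{\mathfrak g}_{-\gamma}$. Let $\mathfrak m$ be the sum of the $\hat{\mathfrak g}_\beta$ with $\beta\in P$ not proportional to $\gamma$. If $\beta-\gamma$ is a root for such a $\beta$, then it lies in $P$, since otherwise $\gamma=\beta+(\gamma-\beta)$ would not be simple. So $[\mathfrak m,y]\subset\mathfrak m$, and $\mathfrak m$ kills every $y^jw$. If $2\gamma$ is a root, then $[x,x]$ and $[y,y]$ span $\hat{\mathfrak g}_{\pm2\gamma}$. Uniqueness of the highest vector now gives
$$j\ge1\ \text{ and }\ xy^jw=0\quad\Longrightarrow\quad y^jw=0.\tag{$*$}$$

(i) After rescaling, $xyw=(\nu,\gamma)w$. If this vanishes, then $yw=0$ by $(*)$, so $w$ is $P'$-highest. Otherwise $yw\ne0$, and $yw$ is $P'$-highest because $y^2=0$.

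(ii) Necessity is $\mathfrak{sl}(2)$-theory. Let $r\in\mathbb Z_+$ and normalise $[x,y]=\alpha^\vee$. If $\gamma$ is even, then $xy^{r+1}w=0$. If $\gamma$ is odd, induction gives $xy^{2i+1}w=(r-i)y^{2i}w$, so $xy^{2r+1}w=0$. In either case $(*)$ shows that $\hat{\mathfrak g}_{-\alpha}$ is nilpotent on $w$. It is also ad-nilpotent, hence locally nilpotent on $L=U(\hat{\mathfrak g})w$. ∎

We use two standard reductions.

**(R1)** *The following are equivalent: $L$ is locally finite over $\mathfrak g$; $\dim V<\infty$; $\mathfrak g_{-\alpha}$ is locally nilpotent on $L$ for every simple root $\alpha$ of $\mathfrak g_{\bar0}$.*

The first condition implies the third, since $L$ is a weight module. The third makes the highest weight module $U(\mathfrak g_{\bar0})v$ finite-dimensional, and then $\dim V<\infty$ by PBW. The second implies the first, since $L=U(\hat{\mathfrak g})V$ and $\mathfrak g$ acts locally finitely on $U(\hat{\mathfrak g})$ by the adjoint action.

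**(R2)** *If $\dim V<\infty$, then $L$ is $\mathfrak s$-integrable if and only if $\hat{\mathfrak g}_{\theta-\delta}$ is locally nilpotent on $L$.*

The other Chevalley generators of $\hat{\mathfrak s}$ are already locally nilpotent. Once all of them are, every real root vector is locally nilpotent by Weyl group conjugation [K2, §3.8].

## 4. Proof of Theorem 1

By (R1) we may assume $\dim V<\infty$. Let $M\in\mathbb Z_+$ be the largest eigenvalue of $\theta^\vee$ on $V$.

Every root $\gamma\ne-\theta$ of $\mathfrak g$ satisfies $\langle\gamma,\theta^\vee\rangle\ge-1$. For even roots this holds because $\theta$ is long in $\mathfrak s$. For odd roots it is read off from §2. In particular, for $\theta=\omega_1+\omega_2$ the numbers $\langle\omega_i,\theta^\vee\rangle$ are $1,1,0,\dots,0$.

Call a positive system *$\theta$-adapted* if it contains all roots of $t\mathfrak g[t]$ and all roots $\gamma$ of $\mathfrak g$ with $\langle\gamma,\theta^\vee\rangle>0$. To obtain one, perturb $\langle\cdot,\theta^\vee\rangle$ slightly and take $\varphi(\delta)\gg0$.

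Let $P$ be any $\theta$-adapted system. Since $t\mathfrak g[t]$ kills $V$, a vector of $V$ of $\varphi$-maximal weight $\nu$ is $P$-highest. Every weight of $V$ is obtained from $\nu$ by subtracting roots of $\mathfrak g$ that lie in $P$. Hence $\langle\nu,\theta^\vee\rangle=M$.

The root $\delta-\theta$ is simple in $P$. Otherwise $-\theta=\gamma+\gamma'$, where $\gamma\in P$ is a root of $\mathfrak g$ and $\gamma'$ is a root of $\mathfrak g$ or zero. Then $\langle\gamma',\theta^\vee\rangle\le-2$, which forces $\gamma'=-\theta$ and $\gamma=0$, a contradiction.

By (R2) and Lemma 3(ii), $L$ is $\mathfrak s$-integrable if and only if
$$\langle\nu,(\delta-\theta)^\vee\rangle=\ell-M\in\mathbb Z_+.$$
By $\mathfrak{sl}(2)$-theory, this says that $\ell\in\mathbb Z_+$ and $e_\theta^{\ell+1}V=0$. ∎

Put $T_\theta=M-\langle\Lambda,\theta^\vee\rangle=\langle\nu-\Lambda,\theta^\vee\rangle$. For $\dim V<\infty$, the criterion reads
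$$L\text{ is }\mathfrak s\text{-integrable}\iff k_\theta-T_\theta\in\mathbb Z_+.\tag{1}$$

## 5. Proof of Theorem 2

The standard positive system comes from a function $\varphi$ that is positive and decreasing along the standard list, positive on the simple roots of $\mathfrak g'$, and very large on $\delta$. For $F(4)$, take the values $4,2,1$ on $\epsilon_1,\epsilon_2,\epsilon_3$.

By changing only the values $\varphi(\eta_j)$, we get a positive system for every shuffle of the $\eta_j$ with the other members of the list. Swapping an $\eta_j$ with a neighbour of the other kind reverses exactly one isotropic root, their difference. This root is simple, since a sum of two other positive roots would stay positive. So Lemma 3(i) applies. Call the swap *active* if it changes the highest weight, and *idle* otherwise.

In type II, let the current highest weight restrict to $\sum x_j\eta_j+\xi$ on $\mathfrak h$. The swap that reverses $\eta_j-\omega_i$ is idle exactly when
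$$qx_j+(\xi,\omega_i)\tag{2}$$
vanishes. If it is active, it lowers $x_j$ by $1$ and adds $\omega_i$ to $\xi$.

### 5.1. Part (a)

Dominance is clearly necessary, so assume it. Every simple root of $\mathfrak g_{\bar0}$ is simple for $\hat{\mathfrak g}$, except $2\eta_n$ in type II. By (R1) and Lemma 3(ii), only this root needs attention.

Move $\eta_n$ past $\omega_1,\dots,\omega_p$ to the end of the list, and take $\varphi(\eta_n)$ very small. Then $\eta_n$, or $2\eta_n$ if $\eta_n$ is not a root, is the smallest positive root and hence simple. By Lemma 3(ii),

> $\dim V<\infty$ if and only if at most $N$ of these $p$ swaps are active.

This is automatic for $N\ge p$. Let $N<p$, and first suppose $\mathfrak g\ne D(2,1;a)$, so that $q>0$. The lists in §2 show that, for $i<p$, the weight $\omega_1+\dots+\omega_{i-1}$ is dominant and $\omega_i$ is a nonnegative combination of simple roots of $\mathfrak g'$. By induction, for $i\le N$ the value of (2) at the $i$-th swap is
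$$q(N-i+1)+(\mu+\omega_1+\dots+\omega_{i-1},\ \omega_i)>0.$$
So the first $N$ swaps are active, and they leave $x_n=0$. The remaining swaps are all idle exactly when (F) holds.

For $D(2,1;a)$ with $N=0$, both swaps must be idle, which is (F). For $N=1$, one idle swap is needed. This means $(\mu+\omega_1,\omega_1)=0$ or $(\mu+\omega_1,\omega_2)=0$, that is, $k_2+1=\pm a(k_3+1)$. This proves (a).

The $\omega_i$ span the weight space of $\mathfrak g'$, so $N=0$ forces $\mu=0$. In orthosymplectic type, write $\mu=\sum\mu_i\epsilon_i$. Then (F) says
$$\mu_i=0\quad\text{for }i>N.\tag{3}$$

From now on assume $\dim V<\infty$. In §§5.2–5.4 we swap until the positive system is $\theta$-adapted. Each reversed root $\gamma$ has $\langle\gamma,\theta^\vee\rangle=-1$. Hence **$T_\theta$ is the number of active swaps**, and (1) gives the answer.

### 5.2. Part (c)

Here $\theta=2\eta_1$. In type II the standard system is already adapted, so $T_\theta=0$, and $k_\theta=k_0$. For $\mathfrak{osp}(2|2n)$ we swap $\epsilon_1$ and $\eta_1$. Thus $T_\theta=0$ if $k_1=0$, and $T_\theta=1$ otherwise. This proves (c).

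### 5.3. Part (b) in type A

Here $\theta=\epsilon_1-\epsilon_m$. Move $\epsilon_m$ past $\eta_1,\dots,\eta_n$. At swap $j+1$, the pairing of the current weight with $\epsilon_m-\eta_{j+1}$ is
$$k_m-k_{m+1}-\dots-k_{m+j}-\#\{\text{earlier active swaps}\}.$$
Successive values decrease by nonnegative integers, so the idle swaps are consecutive. They begin at swap $s+1$ exactly when $k_m=k_{m+1}+\dots+k_{m+s}+s$. They continue as long as $k_{m+s+1},k_{m+s+2},\dots$ vanish.

By (1), we need $k'\in\mathbb Z_+$ and at least $n-k'$ idle swaps. This is the stated condition.

### 5.4. Part (b) in type II, other than B(1,n)

For $\theta=\omega_1+\omega_2$, move $\omega_1$ and then $\omega_2$ in front of all the $\eta_j$. This takes $2n$ swaps. If $\mathfrak g'$ has a second ideal, it is treated in the same way, with $\omega_2$ replaced by $-\omega_2$.

**$B(m,n)$ and $D(m,n)$.** Dominance gives $\mu_1,\mu_2\ge0$, except for $D(2,n)$. There we arrange this by the symmetry $\epsilon_2\mapsto-\epsilon_2$.

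As $\epsilon_1$ passes $\eta_n,\dots,\eta_1$, expression (2) is $\lambda_j$ plus the current coefficient of $\epsilon_1$. Both terms are nonnegative. If $\lambda_j>0$, the swap is therefore active. The swaps with $\lambda_j=0$ come first, and if there are any then $\mu_1=0$ by (3). So they are all idle. Thus exactly $c_1$ swaps are active, and they delete the first column of $\lambda$.

By (3), the same argument applies to $\epsilon_2$ and the remaining partition. Hence
$$T_\theta=c_1+c_2.$$

For $D(2,n)$ the second ideal imposes nothing more. If $\mu_2=0$, this follows by symmetry. If $\mu_2>0$, then $N\ge2$ by (3), so $c_1+c_2=2n$. The condition on $k'_+$ then makes $k'_-=k'_++2\mu_2$ an integer at least $2n$, which suffices.

**$F(4)$ and $G(3)$.** If $V$ is trivial, then $T_\theta=0$. Otherwise $N\ge1$, and the two values of (2) are
$$qN+(\mu,\omega_1),\qquad q(N-1)+(\mu,\omega_2)+(\omega_1,\omega_2).$$
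Both are positive, because $(\mu,\omega_1),(\mu,\omega_2)\ge0$ and $(\omega_1,\omega_2)$ is $\frac14$ or $\frac13$. So $T_\theta=2$.

**$D(2,1;a)$.** By (1) we may assume $k'_\pm\in\mathbb Z_+$. This suffices if $V$ is trivial, so let $N\ge1$. Since
$$k=k'_++k_2=a(k'_-+k_3),$$
either $\mu=0$ or $a>0$. In both cases $qN+(\mu,\omega_1)\ne0$, so the first swap is active. Thus $k'_\pm\ge1$ is necessary. Assume this; then $a>0$.

For $\theta=\omega_1\pm\omega_2$, twice the value of (2) at the second swap is
$$(1+a)(N-1)\pm\big[(k_2+1)-a(k_3+1)\big]=(1+a)(N-1)\pm\big[a(k'_--1)-(k'_+-1)\big].$$
An ideal with partial level at least $2$ imposes no condition. An ideal with partial level $1$ requires its expression to vanish. That expression is then a sum of two nonnegative terms, and it vanishes exactly when $N=k'_+=k'_-=1$. In that case both expressions vanish. This gives the stated condition.

### 5.5. Part (b) for B(1,n)

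Here we use the chain of reflections from [KW]. Move $\epsilon_1$ to the front. As in §5.4, its coefficient becomes $\mu_1+c_1$, and the coefficient of $\eta_j$ becomes $x_j=\max(\lambda_j-1,0)$. So $x_j>0$ exactly for $j\le c_2$.

Take $\varphi(\epsilon_1)>2\varphi(\eta_1)$, and lower $\varphi(\delta)$ until it is just above $\varphi(\epsilon_1)$. The positive roots that change sign are the isotropic roots $\delta-\epsilon_1-\eta_j$, for $j=1,\dots,n$ in this order. Afterwards $\delta-\epsilon_1$ is the smallest positive root, hence simple.

Let $z$ be the pairing of the current weight with $\delta-\epsilon_1$. It starts at $z_0=k'/2-c_1$. By Lemma 3(i), step $j$ lowers $z$ by $1$, unless $z+x_j=0$, in which case it does nothing. By (R2) and Lemma 3(ii), $L$ is principal integrable exactly when $z$ ends in $\frac12\mathbb Z_+$. In particular we need $k'\in\mathbb Z_+$, and $z$ must never become negative.

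If $k'$ is odd, all $n$ steps lower $z$. The condition is then $z_0\ge n$.

If $k'$ is even and $z$ stays nonnegative, the first $c_2$ steps all lower it, so $z_0\ge c_2$. Conversely, if $z_0\ge c_2$, then $z\in\mathbb Z_+$ after these steps. The later steps have $x_j=0$, so they lower $z$ only while it is positive.

This completes the proof of Theorem 2. ∎

## 6. Comparison with the printed list

This section only translates notation. Conditions (1) and (2) of [KW, Theorem 6.1] say that $\Lambda$ is dominant integral for $\mathfrak g_{\bar0}$ and that the partial levels lie in $\mathbb Z_+$.

**Their condition (4) is (F)**, with $k''=N$.

- For $B(m,n)$ and $D(m,n)$, our (3) says that $k_j=0$ for $j>n+N$. The one exception is $D(m,n)$ with $N=m-1$, where it says $k_{m+n-1}=k_{m+n}$.
- In exceptional type, $N=0$ means that $V$ is trivial.
- For $F(4)$ and $G(3)$, $N=1$ is impossible, because $\omega_2,\dots,\omega_p$ span and $\mu+\omega_1\ne0$.
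- For $G(3)$, $N=2$ gives $k_2=0$.
- For $F(4)$, $N=2$ gives $\mu_3=0$ and $\mu_1=\mu_2$, that is, $k_2=k_4=0$. Also $N=3$ gives $\mu_1-\mu_2-\mu_3+\frac12=0$, that is, $k_2=2k_4+1$.
- For $D(2,1;a)$, the condition for $N=1$ says $a\in\mathbb Q$ and $k_2+1=|a|(k_3+1)$.

**Their condition (3) is the list in Theorem 2(b).**

*Type A.* The conditions are identical, since $A(m,n)$ in [KW] is $\mathfrak{sl}(m+1|n+1)$. In [KW, Theorem 2.1] our vanishing condition is instead written as
$$k_0-k_{m+n-1}-\dots-k_{m+n-r}-r=0,\qquad r=k'-s.$$
Given our equation for $k_m$, the left side equals $k_{m+s+1}+\dots+k_{m+s+n-k'-1}$. So the two forms agree.

*Orthosymplectic type.* Put $\kappa=k'$ if $m\ge2$, and $\kappa=k'/2$ if $m=1$. For $D(2,n)$ take the smaller partial level. Both lists impose nothing when $\kappa\ge2n$, so let $\kappa<2n$. For $D(2,n)$ our inequality then forces $N\le1$. Hence $\mu_2=0$ and $k'_+=k'_-$, as [KW] requires.

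The labels are
$$k_0=-\tfrac k2-\lambda_1,\qquad k_j=\lambda_j-\lambda_{j+1}\ \ (0<j<n),\qquad k_n=-\lambda_n-\mu_1\le0.$$
So $k_n=0$ forces $\lambda_n=0$ and $\mu=0$. By (3), the equation $k_n+k_{n+1}+1=0$ of [KW], with its stated variants for $B(1,n)$ and $D(2,n)$, says $\lambda_n=1$. Their four alternatives therefore read as follows, with $r\in\mathbb Z_+$:

- (i) $\kappa=c_1+r$ and $c_2\le r<c_1<n$;
- (ii) $\kappa$ is an integer, $\kappa\ge2c_1$, and not all labels vanish;
- (iii) $\kappa=c_1+r$ and $c_2\le r<c_1=n$;
- (iv) $\kappa\ge c_1+n$.

For integral $\kappa$, our inequality $\kappa\ge c_1+c_2$ is (ii) when $\kappa\ge2c_1$, and is (i) or (iii) when $\kappa<2c_1$. Here (iv) is contained in (ii). For non-integral $\kappa$, our inequality is (iv).

The only difference is the weight with all labels zero. The printed alternative (ii) omits it, although it is plainly integrable and appears in [KW, Remark 6.2].

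*Exceptional type.* Suppose $V$ is trivial and some partial level is at most $1$. Then $k=0$ or $k=1$, or also $k=a$ for $D(2,1;a)$. These are the listed multiples of $\Lambda_0$. For $D(2,1;a)$, the case $k'_+=k'_-=N=1$ gives, with $r=k\in\mathbb N\cap a\mathbb N$,
$$(k_0,k_1,k_2,k_3)=\Big(-\frac r{a+1}-1,\ -r,\ r-1,\ \frac ra-1\Big).$$
This is their family $(*)$.

Finally, Theorem 2(a) and (c) give [KW, Theorem 6.2]. There the requirement $k_i\in\mathbb Z_+$ must be read for even simple roots only, so it does not apply to $k_0$ for $\mathfrak{osp}(2|2n)$.
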